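\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Hom}{Hom}
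\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Automorphism groups of hypersurfaces and Gepner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouchi identified the automorphism group of a cubic fourfold with the stabilizer of a stability condition on its Kuznetsov component. We prove the corresponding statement for every smooth projective hypersurface of positive dimension and degree at least three, except for plane cubics, where it is false. First, the stabilizer of the Gepner stability condition is the group of linear automorphisms of the hypersurface, times an explicit group of order two when the degree is even. Second, every Fourier--Mukai equivalence matching the Gepner points of two hypersurfaces of the same degree and dimension comes from a linear isomorphism, up to grading twist and shift. The results cover all Calabi--Yau Kuznetsov components of hypersurfaces of degree at least three, and the derived categories of quintic threefolds.
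\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and results}
This paper compares the symmetries of a smooth hypersurface with the symmetries of its category of graded matrix factorizations. An autoequivalence group is usually infinite, and one extracts a finite group from it by fixing a Bridgeland stability condition $\sigma$. We write $\Aut(\D,\sigma)$ for the group of autoequivalences of Fourier--Mukai type of a category $\D$ that fix $\sigma$. Huybrechts \cite{Huy16} described these groups for K3 surfaces in terms of the Mukai lattice. For cubic fourfolds, Ouchi showed that a suitable $\sigma$ leaves only the geometric symmetries.

\begin{thm}[\cite{Ouc}]\label{Ouchi}
Let $X$ be a smooth cubic fourfold, and let $\sigma$ be the stability condition of \cite{BLMS} on its Kuznetsov component $\D_X$. Then $f\mapsto f_*$ is an isomorphism $\Aut(X)\iso\Aut(\D_X,\sigma)$.
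\end{thm}

His proof uses the global Torelli theorem and the hyperk\"ahler geometry of the Fano variety of lines. The recent derived Torelli theorem of Guo and Zhang \cite{GZ} for these categories also rests on hyperk\"ahler geometry. Neither tool is available for a general hypersurface.

The statement, however, makes sense in general. Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d\geq3$ with equation $W$, and let $\D_X$ be the category of graded matrix factorizations of $W$. By Orlov's theorem \cite{Orl}, it is the Kuznetsov component of $X$ for $d<N$, it is $D^b(X)$ for $d=N$, and it contains $D^b(X)$ for $d>N$. The grading twist $\tau=(1)$ satisfies $\tau^d=[2]$. Toda \cite{Tod} conjectured that $\D_X$ has a stability condition $\sigma_X$ on which $\tau$ acts by raising all phases by $2/d$. Aravena, Liu and Tevelev \cite{ALT} have proved its existence and uniqueness; see also \cite{OAI} for quintic threefolds. We call the orbit $\sigma_X\cdot\CC$ the \emph{Gepner point} of $X$.

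Let $\Lin(X)\subset\mathrm{PGL}_N(\CC)$ be the group of linear automorphisms of $X$. For $N\geq3$ it equals $\Aut(X)$, unless $X$ is a plane cubic or a quartic surface \cite{MM}, \cite{Cha}. Our first result removes the restrictions on degree and dimension from Theorem \ref{Ouchi}.

\begin{thm}\label{main1}
Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, where $d\geq3$, $N\geq3$ and $(d,N)\neq(3,3)$. Then $f\mapsto f_*$ induces isomorphisms
\begin{align*}
\Lin(X)&\iso\Aut(\D_X,\sigma_X)&&\text{if $d$ is odd},\\
\Lin(X)\times\ZZ/2\ZZ&\iso\Aut(\D_X,\sigma_X)&&\text{if $d$ is even},
\end{align*}
where $\ZZ/2\ZZ$ is generated by $\tau^{d/2}[-1]$.
\end{thm}

No genericity is assumed, and the excluded case is a true exception (Example \ref{elliptic}). For cubic fourfolds we obtain the statement of Theorem \ref{Ouchi}, with $\sigma_X$ as the stability condition, without using the global Torelli theorem or the variety of lines. We do not compare $\sigma_X$ with the construction of \cite{BLMS}.

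We deduce Theorem \ref{main1} from our second result, which concerns two hypersurfaces.

\begin{thm}\label{main2}
Let $(d,N)$ be as in Theorem \ref{main1}, and let $X,X'\subset\PP^{N-1}$ be smooth hypersurfaces of degree $d$. An equivalence $\Phi:\D_X\iso\D_{X'}$ of Fourier--Mukai type maps the Gepner point of $X$ to the Gepner point of $X'$ if and only if
\[\Phi\simeq f_*\circ\tau^a[i]\]
for a linear isomorphism $f:X\iso X'$ and integers $a,i$. In particular, the pair $(\D_X,\sigma_X)$ determines $X$.
\end{thm}

Let us compare this with earlier work. The Fourier--Mukai autoequivalences of $\D_X$ were determined for cubic threefolds in \cite{FLZ}, \cite{Liu}. Huybrechts and Rennemo \cite{HR} and Pirozhkov \cite{Pir} reconstructed Fano hypersurfaces from the pair $(\D_X,\tau)$. When $d$ does not divide $N$, the Serre functor $\tau^{-N}[N]$ remembers part of $\tau$, and a Fano hypersurface is determined by $\D_X$ alone; see Lin and Zhang \cite{LZ}, who also obtain finiteness results and Torelli theorems in large degree. The main case for us is $d\mid N$. Then $\D_X$ is a Calabi--Yau category of dimension $N-2N/d$, and an equivalence need not commute with $\tau$. To our knowledge, the group in Theorem \ref{main1} had not been determined in any case where this Calabi--Yau dimension is at least three.

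The proof studies the residue field $k\in\D_X$. The Koszul complex of the coordinates turns any object $F$ into a sum of twists of $k$. Comparing central charges, we bound the spaces $\Hom(k,F(a)[i])$ for stable objects $F$ with the same central charge as $k$ (Proposition \ref{bounds}). For $d\geq4$, these bounds force $\Phi(k)$ to be a twist of the residue field. For $d=3$, they show that $\Aut(\D_X,\sigma_X)$ is finite. A counterexample would then give a non-trivial finite group on which $\tau$ acts without non-trivial fixed points. Counting natural transformations $\id\to\tau\Psi$ and $\id\to\tau^2\Psi$ for $\Psi$ in this group, we get $N^2\leq\binom N2+3N$, which fails for $N\geq6$.

\subsection{Notation}
The ground field is $\CC$, and all functors are $\CC$-linear. We fix integers $d\geq3$ and $N\geq3$, and put
\[q:=2/d,\qquad p:=1-q.\]
Let $V$ be a vector space of dimension $N$, let $S:=\mathrm{Sym}(V^*)$, and let $\m\subset S$ be the ideal generated by $V^*$. The form $W\in S_d$ defines a smooth hypersurface $X$ with Jacobian ring $J=\bigoplus_aJ_a$. The data of a second hypersurface of the same degree and dimension are marked with a prime. The ideal of a linear subspace $L\subset V$ is $I_L$, and $\partial_v$ is the derivative in the direction $v\in V$. Brackets denote supercommutators. For a stability condition $(Z,\cP)$ in the sense of \cite{Bri}, we write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan factors of $E$.

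\section{Hypersurfaces and matrix factorizations}
This section contains the facts about matrix factorizations that do not involve stability. General references are \cite{Orl}, \cite{Dyc}, \cite{PV}, \cite{BFK}.

\subsection{Graded matrix factorizations}
We begin by fixing conventions. Put
\[\Gamma:=\ZZ^2/\ZZ(d,-2),\qquad \ep:=(-1,1)\in\Gamma.\]
The \emph{weight} of $\gamma=(a,i)$ is $|\gamma|:=aq+i$, and its parity is $i$ modulo $2$. Thus $|\ep|=p$. Linear forms are given the degree $(1,0)$.

A graded matrix factorization of $W$ is a finitely generated free $\Gamma$-graded $S$-module $E$ with an endomorphism $\delta$ of degree $(0,1)$ such that $\delta^2=W$. Their homotopy category $\D_X$ is a Hom-finite Krull--Schmidt triangulated category. For $\gamma=(a,i)$, we call $E\tw\gamma:=E(a)[i]$ a \emph{twist} of $E$; its part of degree $\beta$ is $E_{\beta+\gamma}$. The Serre functor is $\tw{N\ep}$. We put $\Hom^\gamma(E,F):=\Hom(E,F\tw\gamma)$. The sum $\Hom^\bullet(E,F)$ of these spaces is the cohomology of the complex $\Hom_S(E,F)$, and is a graded $S$-module.

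Every object has a \emph{minimal} representative, one with $\delta(E)\subset\m E$, and we always use it. Its \emph{reduction} is $\ov E:=E/\m E$. For $v\in V$, the matrix $\partial_v\delta$ induces an endomorphism $\xi_v$ of $\ov E$ of degree $\ep$. Since $W\in\m^3$, we have $\xi_v^2=0$, so $\ov E$ is a module over $\bigwedge V$. A morphism induces a $\bigwedge V$-linear map of reductions, and it is an isomorphism if and only if this map is bijective.

Let $L\subset V$ be a linear subspace with $W|_L=0$. Write $I_L=(z_1,\dots,z_r)$ with independent linear forms $z_j$, and $W=\sum z_jw_j$. The Koszul factorization of $L$ is
\[\OO_L:=S\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_r),\qquad \delta=\sum_j\bigl(z_j\theta_j+w_j\,\partial/\partial\theta_j\bigr),\]
where $1$ has degree $0$ and $\theta_j$ has degree $\ep$. It represents $(S/I_L)\tw{-r\ep}$, and its reduction is $\bigwedge(V/L)$. For any $E$, evaluation at $1$ gives
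\begin{equation}\label{eval}
\Hom^\bullet(\OO_L,E)\iso H^\bullet(E/I_LE).
\end{equation}
Indeed, the kernel of $\Hom_S(\OO_L,E)\to E/I_LE$ is contractible over $\CC$ for the Koszul differential of the $z_j$. The commutator of such a contraction with the full differential is unipotent, so the kernel is acyclic.

We put $k:=\OO_{\{0\}}$ and call it the residue field. By \eqref{eval},
\begin{equation}\label{homk}
\Hom^\bullet(k,E)=\ov E,\qquad \Hom^\bullet(k,k)=\textstyle\bigwedge V.
\end{equation}
Here $V$ lies in degree $\ep$, and composition is the exterior product up to sign. In particular, the twists of $k$ are indecomposable and pairwise non-isomorphic.

\begin{lem}\label{recognition}
Assume that $\ov E$ is concentrated in the degrees $\gamma+j\ep$ with $j\geq0$. Let $0\neq u\in\ov E_\gamma$, and let $L\subset V$ be a subspace such that $\xi_vu=0$ for all $v\in L$. Then $W|_L=0$, and there is a morphism $\OO_L\tw{-\gamma}\to E$ whose reduction sends $1$ to $u$.
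\end{lem}
\begin{proof}
Identify $E$ with $S\otimes\ov E$. Suppose that $\delta u$ has a non-zero component in $S_a\otimes\ov E_{\gamma+j\ep}$. Then $(a-j,j)=(0,1)$ in $\Gamma$, so $j=1-2n$ and $a=1+n(d-2)$ for some $n\in\ZZ$. Since $j\geq0$ and $a\geq1$, we have $n=0$. Hence $\delta u$ is the linear function $v\mapsto\xi_vu$, and it lies in $I_LE$. It follows that $Wu=\delta^2u\in I_LE$, so $W|_L=0$. Now apply \eqref{eval} to the cocycle $u\in E/I_LE$.
\end{proof}

\subsection{Koszul complexes and annihilators}
Here we measure how far an object is from being a sum of twists of $k$.

\begin{dfn}
Let $\Ann(E)\subset S$ be the annihilator of $\id_E\in\Hom^\bullet(E,E)$. We say that its elements kill $E$. We denote by $e(E)$ the codimension of $\Ann(E)\cap V^*$ in $V^*$.
\end{dfn}

For a basis $x_1,\dots,x_N$ of $V^*$ and $0\leq r\leq N$, put
\[T_r(E):=\Bigl(E\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_r),\ \delta+\sum_{j\leq r}x_j\theta_j\Bigr).\]
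The degree in the $\theta_j$ defines a decreasing filtration $T_r(E)^{\geq i}$. Its $i$-th graded piece is a sum of $\binom ri$ copies of $E\tw{-i\ep}$.

\begin{lem}\label{koszul}
We have $T_N(E)\simeq\ov E\otimes k=\bigoplus_\gamma\ov E_\gamma\otimes k\tw{-\gamma}$. If $x_{r+1},\dots,x_N$ kill $E$, then there is a graded vector space $U$ such that
\[T_r(E)\simeq U\otimes k,\qquad \ov E\simeq U\otimes\textstyle\bigwedge(\theta_{r+1},\dots,\theta_N),\]
the second being an isomorphism of graded vector spaces. In particular, $e(E)=0$ if and only if $E$ is a direct sum of twists of $k$.
\end{lem}
\begin{proof}
Both $T_N(E)$ and $\ov E\otimes k$ map onto the module $\ov E\otimes\theta_1\cdots\theta_N$ with zero differential. As in the proof of \eqref{eval}, both maps become quasi-isomorphisms after applying $\Hom_S(G,-)$ for any $G\in\D_X$. The first assertion follows from the Yoneda lemma.

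The object $T_j(E)$ is the fiber of $x_j:T_{j-1}(E)\to T_{j-1}(E)(1)$. A null-homotopy of $x_j$ on $E$ is $S$-linear, so it induces one on $T_{j-1}(E)$. Hence $T_N(E)\simeq T_r(E)\otimes\bigwedge(\theta_{r+1},\dots,\theta_N)$, and we conclude by the Krull--Schmidt property.
\end{proof}

\begin{lem}\label{rigid}
Assume that $\Hom(E,E[1])=0$ and $e(E)>0$.
\begin{itemize}
\item[(1)] If $z\in\Ann(E)\cap V^*$ and $v\in V$ satisfy $z(v)\neq0$, then $\partial_vW\notin\m\cdot\Ann(E)$.
\item[(2)] We have $e(E)\geq2$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose that $\partial_vW=\sum x_ia_i$ with $a_i=[\delta,b_i]$, all terms being homogeneous. Since $[\delta,\partial_v\delta]=\partial_vW$, the endomorphism $\eta:=\partial_v\delta-\sum x_ib_i$ is closed of degree $\ep$. Write $z=[\delta,h]$. The operator $[h,-]$ anticommutes with $[\delta,-]$, so it acts $S$-linearly on $\Hom^\bullet(E,E)$. Differentiating $z=[\delta,h]$, we get $[h,\eta]\equiv z(v)$ modulo $\m$. Thus $[h,\eta]$ is an automorphism of $E$. For a linear form $x\notin\Ann(E)$, the class $[h,x\eta]=x[h,\eta]$ is non-zero. So $x\eta$ is a non-zero element of $\Hom(E,E[1])$, a contradiction.

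(2) Suppose that $e(E)=1$, and let $L$ be the line cut out by $\Ann(E)\cap V^*$. The map $v\mapsto\partial_vW|_L$ has rank at most one. Since $N\geq3$, its kernel contains a vector $v\notin L$. Then $\partial_vW\in\m I_L\subset\m\cdot\Ann(E)$, contrary to (1).
\end{proof}

\subsection{Fourier--Mukai kernels}\label{kernels}
We recall from \cite{PV}, \cite{BFK} how functors are described by kernels. A functor $\D_X\to\D_{X'}$ is of Fourier--Mukai type if it comes from a quasi-functor of the dg categories of matrix factorizations. For $d\leq N$, Orlov's equivalence turns this into the usual notion, used in \cite{Ouc}. Such quasi-functors $\Phi$ correspond to \emph{kernels}, that is, matrix factorizations $K$ of $W'-W$ over $S\otimes S'$ graded by
\[\widetilde\Gamma:=(\Gamma\oplus\Gamma)/\ZZ\bigl((0,1),-(0,1)\bigr).\]
The object $\Phi(E)$ is the part of $E\otimes_SK$ whose degrees lie in the second copy of $\Gamma$. Morphisms and isomorphisms of functors will mean those of kernels. We put $\Hom^\gamma(\Phi_1,\Phi_2):=\Hom(\Phi_1,\tw\gamma\circ\Phi_2)$.

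The sum map $\widetilde\Gamma\to\Gamma$ has kernel $\ZZ/d\ZZ$. Collapsing the grading of a minimal kernel $K$ along this map and twisting by $\tw{-N\ep}$, we get a $\Gamma$-graded matrix factorization $K^\flat$ on $V\oplus V'$. Subsection 2.1 applies to it. The formula for $\Phi$ gives
\begin{equation}\label{Fj}
\ov{K^\flat}=\bigoplus_{j\in\ZZ/d\ZZ}\ov{F_j},\qquad F_j:=\Phi(k(j))(-j).
\end{equation}
For $v'\in V'$, the operator $\xi'_{v'}:=\xi_{(0,v')}$ preserves each summand and is the usual operator on $\ov{F_j}$. For $v\in V$, the operator $\xi_v:=\xi_{(v,0)}$ maps $\ov{F_j}$ to $\ov{F_{j-1}}$. Up to sign, it is induced by the image under $\Phi$ of $v\in\Hom(k(j),k(j-1)[1])$.

Let $f:V\iso V'$ be a linear map with $W'\circ f=W$, and let $L_f$ be its graph. The kernel $K_f$ of $f_*$ is obtained from $\OO_{L_f}$ by applying the left adjoint of $K\mapsto K^\flat$. Thus
\begin{equation}\label{adj}
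\Hom^\gamma(f_*,\Phi)=\Hom^\gamma(\OO_{L_f},K^\flat)=H^\gamma(K^\flat/I_{L_f}K^\flat),
\end{equation}
and $K_f^\flat=\bigoplus_{\zeta^d=1}\OO_{L_{\zeta f}}$. The functor $f_*$ commutes with twists, sends $k$ to $k'$, and depends only on the induced isomorphism $X\iso X'$. Every linear isomorphism $X\iso X'$ arises in this way.

Take $f=\id$ and $\Phi=\id$ in \eqref{adj}. The summand with $\zeta=1$ restricts to the Koszul complex of the partial derivatives of $W$. Each of the others has one-dimensional cohomology, in degree $N\ep$. This recovers the formula of \cite{BFK}:
\begin{equation}\label{HH}
\Hom^\bullet(\id,\id)=J\oplus\CC^{d-1}\tw{-N\ep}.
\end{equation}
Here $J_a$ has degree $(a,0)$ and acts on objects by multiplication.

\begin{prop}\label{criterion}
Let $\Phi:\D_X\iso\D_{X'}$ be an equivalence of Fourier--Mukai type such that $\Phi(k(j))\simeq k'(j)$ for all $j$. Then $\Phi\simeq f_*$ for a linear isomorphism $f$.
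\end{prop}
\begin{proof}
By \eqref{Fj}, the reduction $\ov{K^\flat}$ is a free $\bigwedge V'$-module on elements $u_j\in\ov{F_j}$ of degree zero. We can write
\[\xi_vu_j=-\xi'_{f_j(v)}u_{j-1}\]
with linear maps $f_j:V\to V'$. They are bijective because $\Phi$ is fully faithful. The relation $\xi_v^2u_j=0$ gives $f_j(v)\wedge f_{j-1}(v)=0$ for all $v$. Hence $f_j=\lambda_jf_0$ for scalars $\lambda_j\neq0$. After rescaling the $u_j$, we may assume that every $f_j$ equals $f:=\lambda f_0$, where $\lambda^d=\prod_j\lambda_j$.

Now $u:=\sum_ju_j$ is killed by $\xi_{(v,f(v))}$ for all $v$. By Lemma \ref{recognition}, we have $W'\circ f=W$, and there is a morphism $\OO_{L_f}\to K^\flat$ whose reduction sends $1$ to $u$. Consider the adjoint morphism $K_f\to K$. The image of its reduction is a $\widetilde\Gamma$-graded $\bigwedge V'$-submodule containing $u$. It therefore contains every $u_j$, and is all of $\ov K$. Both reductions have dimension $d\cdot2^N$, so $K_f\to K$ is an isomorphism.
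\end{proof}

\section{Stability conditions}
We turn to stability conditions of Gepner type and prove the estimates on which the paper rests.

\subsection{Gepner points}
In this subsection we show that $k$ is stable, and use it to normalize $\sigma_X$.

\begin{dfn}[\cite{Tod}]
A stability condition $(Z,\cP)$ on $\D_X$ is of Gepner type if $Z\circ\tau=e^{\sqrt{-1}\pi q}Z$ and $\tau\cP(\phi)=\cP(\phi+q)$ for all $\phi\in\RR$.
\end{dfn}

For such a stability condition, $\tw\gamma$ raises phases by $|\gamma|$ and preserves $|Z|$.

\begin{thm}[\cite{ALT}]\label{existence}
For every smooth hypersurface $X$, the category $\D_X$ has a stability condition of Gepner type.
\end{thm}

\begin{lem}\label{kstable}
Let $(Z,\cP)$ be of Gepner type.
\begin{itemize}
\item[(1)] Let $A\to E\to B$ be an exact triangle with $A\in\cP(\geq\phi)$ and $B\in\cP(\leq\phi)$. A linear form that kills $E$ also kills $A$ and $B$.
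\item[(2)] The object $k$ is stable.
\item[(3)] With $\zeta=e^{\sqrt{-1}\pi q}$, we have
\[(1-\zeta)^NZ(E)=Z(k)\sum_{a=0}^{d-1}\zeta^{-a}\chi(k,E(a)).\]
\end{itemize}
\end{lem}
\begin{proof}
(1) If $x$ kills $E$, then $x:A\to A(1)$ factors through $B(1)[-1]\in\cP(\leq\phi-p)$. Likewise $x:B\to B(1)$ factors through a morphism $A[1]\to B(1)$. Both vanish by comparison of phases.

(2) By (1) and Lemma \ref{koszul}, the first Harder--Narasimhan factor of $k$ is a sum of twists of $k$. Hence $k$ is semistable. For the same reason, a subobject of $k$ of the same phase is a sum of twists $k\tw\gamma$ with $|\gamma|=0$. By \eqref{homk}, any non-zero morphism from such a twist to $k$ is an isomorphism.

(3) Apply $Z$ to $T_N(E)\simeq\ov E\otimes k$.
\end{proof}

The uniqueness of the Gepner point is also due to \cite{ALT}. We include a proof of the form that we need.

\begin{prop}[cf.\ \cite{ALT}]\label{unique}
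There is exactly one stability condition $\sigma_X$ of Gepner type with $k\in\cP(0)$ and $Z(k)=1$. Hence the stability conditions of Gepner type form the orbit $\sigma_X\cdot\CC$.
\end{prop}
\begin{proof}
Existence follows from Theorem \ref{existence} and Lemma \ref{kstable}(2). Let $(Z_1,\cP_1)$ and $(Z_2,\cP_2)$ be two such stability conditions. By Lemma \ref{kstable}(3), $Z_1=Z_2$. Let $\cC_r$ be the class of objects killed by $x_1,\dots,x_r$. By Lemma \ref{kstable}(1), it is closed under Harder--Narasimhan truncations for both slicings. We show by descending induction that $\phi_1^\pm=\phi_2^\pm$ on $\cC_r$. For $r=N$ this follows from Lemma \ref{koszul}.

Let $0\neq E\in\cC_r$, and let $C(E)$ be the fiber of $x_{r+1}:E\to E(1)$. It lies in $\cC_{r+1}$, and it is non-zero because its reduction is. For either slicing,
\[\phi^\pm(E)-p\leq\phi^\pm(C(E))\leq\phi^\pm(E).\]
For $\phi^+$, the upper bound is clear. For the lower bound, let $A\to E\to B$ be the triangle of the first Harder--Narasimhan factor. Then $C(A)\in\cP(\geq\phi^+(E)-p)$ and $C(B)[-1]\in\cP(<\phi^+(E)-1)$, so $C(A)\to C(E)$ is non-zero. The case of $\phi^-$ is dual. By induction, $|\phi_1^\pm-\phi_2^\pm|\leq p<1$ on $\cC_r$.

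We finish as in \cite[Lemma 6.4]{Bri}. Let $E\in\cC_r\cap\cP_1(\phi)$, and suppose that $\psi:=\phi_2^+(E)>\phi$. Let $A\to E\to B$ be the triangle of the first factor for $\cP_2$. Then $B[-1]\in\cP_1(<\psi)$, and so $A\in\cP_1([\psi-p,\psi))$. This is impossible, since $Z_1(A)$ has phase $\psi$. Thus $\phi_2^+(E)\leq\phi$, and dually $\phi_2^-(E)\geq\phi$. So the Harder--Narasimhan filtrations of objects of $\cC_r$ agree.
\end{proof}

\subsection{Stable objects with the central charge of the residue field}
Let $\sigma_X=(Z,\cP)$. For $\vartheta\in\RR$, let $H^i_\vartheta$ denote cohomology with respect to the heart $\cP((\vartheta,\vartheta+1])$, and put
\[m_\vartheta(E):=\mathrm{Im}\bigl(e^{-\sqrt{-1}\pi\vartheta}Z(H^0_\vartheta(E))\bigr)\geq0.\]
This function is additive on direct sums. By the long exact sequence, it satisfies $m_\vartheta(E)\leq m_\vartheta(A)+m_\vartheta(B)$ for every exact triangle $A\to E\to B$. For $E\in\cP(\phi)$, it equals $|Z(E)|\sin\pi(\phi-\vartheta)$ if $\vartheta<\phi\leq\vartheta+1$, and it vanishes otherwise. Integration over $\vartheta$ gives the known triangle inequality for masses \cite{Ike}.

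For $t\in\RR$, put $b_t(F):=\sum_{|\gamma|=t}\dim\ov F_\gamma$.

\begin{prop}\label{bounds}
Let $F\in\cP(0)$ be a stable object with $Z(F)=1$.
\begin{itemize}
\item[(1)] We have $\dim\ov F\leq2^N$, and $b_t(F)=0$ unless $0\leq t\leq Np$. If $F$ is not a twist of $k$, then $b_0(F)=0$.
\item[(2)] If $d\geq5$, then $b_q(F)\leq1$.
\item[(3)] If $d=3$, then $b_p(F)\leq N$.
\item[(4)] If $d=4$ and $F$ is not a twist of $k$, then $\dim\ov F_\gamma<e(F)$ for every $\gamma$ of weight $1/2$.
\end{itemize}
\end{prop}
\begin{proof}
Lemma \ref{koszul} and the filtration of $T_N(F)$ give
\begin{equation}\label{mass}
m_\vartheta(\ov F\otimes k)\leq\sum_{i=0}^N\binom Ni\,m_\vartheta(F\tw{-i\ep}).
\end{equation}
Integrating over $\vartheta$, we get $\dim\ov F\leq2^N$. The rest of (1) follows from \eqref{homk}, the stability of $k$ and $F$, and Serre duality.

If $d\geq5$, then $q<p$. For $\vartheta=-p$, the inequality \eqref{mass} gives $b_q(F)\sin\pi(p-q)\leq\sin\pi p$. This says that
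\[b_q(F)\leq\frac1{2\cos(2\pi/d)}<2,\]
and (2) follows.

From now on $d$ is $3$ or $4$, so that all weights are multiples of $p$. Assertion (3) is clear for $F=k$. So we assume that $F$ is not a twist of $k$, and put $b:=b_p(F)$. If $d=3$, let $r:=N$. If $d=4$, let $r:=e(F)$, and choose the coordinates so that $x_{r+1},\dots,x_N$ kill $F$. Then $T:=T_r(F)\simeq U\otimes k$, where $U$ has weights at least $p$ and its part $U_p$ of weight $p$ has dimension $b$.

\smallskip
\emph{Step 1: we have $b\leq r+2\cos\pi p$.}
Take $\vartheta=-2p$ and $\A:=\cP((-2p,1-2p])$. Then $H^0_\vartheta(T)=U_p\otimes k$. The quotient $Q:=T/T^{\geq2}$ is an extension of $F$ by $F\tw{-\ep}^{\oplus r}$, so it lies in $\A$. Moreover $T^{\geq2}\in\cP(\leq-2p)$. We obtain an exact sequence
\begin{equation}\label{ses}
0\to U_p\otimes k\to Q\to I\to0
\end{equation}
in $\A$, where $I$ is a subobject of $H^0_\vartheta(T^{\geq2}[1])$. Therefore
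\[b\sin\pi p+m_\vartheta(I)=\sin2\pi p+r\sin\pi p,\]
which proves the claim.

\smallskip
\emph{Step 2: equality forces $r=2$ and $U=U_p$.}
If equality holds, then $m_\vartheta(I)=0$, so $I\in\cP(1-2p)$. Let $R:=(T^{\geq2}/T^{\geq3})[1]$. It is a sum of copies of the stable object $F\tw{-2\ep}[1]\in\cP(1-2p)$. Consider the composition
\[I\to H^0_\vartheta(T^{\geq2}[1])\to T^{\geq2}[1]\to R,\]
and let $I_0$ be its kernel in $\cP(1-2p)$. The morphism $I_0\to T^{\geq2}[1]$ factors through $T^{\geq3}[1]\in\cP(\leq1-3p)$, so it is zero. Since $I_0$ is a subobject of the top truncation $H^0_\vartheta(T^{\geq2}[1])$, this means that $I_0=0$. Hence $I\to R$ is a split monomorphism, and $I\simeq F\tw{-2\ep}[1]^{\oplus n}$ for some $n$. Applying $Z$ to \eqref{ses}, we find
\[b-r=e^{\sqrt{-1}\pi p}+n\,e^{-\sqrt{-1}\pi p},\]
so $n=1$.

The composition $Q\to I\to R$ is the connecting morphism of $T/T^{\geq3}$. It is given by the linear forms $x_j$, so it vanishes on reductions. As $I\to R$ is split, $Q\to I$ also vanishes on reductions. Put $P(s):=\sum_jb_{jp}(F)s^j$. The long exact sequence of $\Hom^\bullet(k,-)$ for \eqref{ses} now gives
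\[b\,s\,(1+s)^N=(1+rs+s^2)\,P(s).\]
Thus $-1$ is the only root of $1+rs+s^2$, that is, $r=2$. Then $P(s)=bs(1+s)^{N-2}$, and $U=U_p$ by Lemma \ref{koszul}.

\smallskip
\emph{Step 3: conclusion.}
If $d=3$, then $r=N\neq2$, so $b<N+1$. This is (3).

Let $d=4$, so that $b\leq r$. Suppose that $\dim\ov F_\gamma\geq r$ for some $\gamma$ of weight $1/2$. By Step 2, we have $r=2$, and $U$ is two-dimensional and concentrated in degree $\gamma$. Hence $\ov F$ has dimension $2^{N-1}$ and lies in the degrees $\gamma+j\ep$ with $j\geq0$. Let $v_1,\dots,v_N$ be the basis dual to $x_1,\dots,x_N$, and let $L$ be the span of $v_1,v_2$. For $j\geq3$, a null-homotopy of $x_j$ induces an operator $h_j$ of degree $-\ep$ on $\ov F$ with
\[h_j\xi_v+\xi_vh_j=x_j(v),\qquad h_j(\ov F_\gamma)=0.\]
These relations show that $\bigwedge(v_3,\dots,v_N)\otimes\ov F_\gamma\to\ov F$ is injective. It is bijective for dimension reasons. For $v\in L$ and $u\in\ov F_\gamma$, we can therefore write $\xi_vu=\sum_{j\geq3}\xi_{v_j}u_j$, and then $u_j=h_j\xi_vu=0$. Applying Lemma \ref{recognition} to a basis of $\ov F_\gamma$, we get a morphism $\OO_L\tw{-\gamma}^{\oplus2}\to F$ that is bijective on reductions. This contradicts the stability of $F$, and (4) is proved.
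\end{proof}

\section{Automorphism groups of hypersurfaces and stabilizers}
In this section we prove Theorems \ref{main1} and \ref{main2}. We assume throughout that $(d,N)\neq(3,3)$.

\subsection{Equivalences preserving the Gepner point}
We first reduce the problem to a statement about residue fields.

\begin{dfn}
A Gepner equivalence is an equivalence $\Phi:\D_X\iso\D_{X'}$ of Fourier--Mukai type with $\Phi\sigma_X\in\sigma_{X'}\cdot\CC$. An equivalence is standard if it is isomorphic to $f_*\circ\tw\gamma$ for a linear isomorphism $f$ and some $\gamma\in\Gamma$.
\end{dfn}

Gepner equivalences are closed under composition and inversion. By Proposition \ref{unique}, we have $f_*\sigma_X=\sigma_{X'}$, so standard equivalences are Gepner equivalences. If $\Phi$ is a Gepner equivalence, then $\Phi^{-1}\tau\Phi$ and $\tau$ act on $\sigma_X$ in the same way. Hence
\begin{equation}\label{commutator}
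\Psi_\Phi:=\tau^{-1}\Phi^{-1}\tau\Phi\in\Aut(\D_X,\sigma_X).
\end{equation}
Our aim is the following statement.

\begin{thm}\label{standard}
Every Gepner equivalence is standard.
\end{thm}

\begin{lem}\label{reduction}
Let $\Phi$ be a Gepner equivalence with $e(\Phi(k(j)))=0$ for all $j$. Then $\Phi$ is standard.
\end{lem}
\begin{proof}
By Lemma \ref{koszul}, $\Phi$ sends twists of $k$ to twists of $k'$. After composing with a twist, we may assume that $\Phi(k)\simeq k'$. Then $\Phi$ preserves phases. Suppose that $\Phi(k\tw{j\ep})\simeq k'\tw{j\ep}$. The object $\Phi(k\tw{(j+1)\ep})$ is a twist of $k'$ of phase $(j+1)p$, and it receives a non-zero morphism from $k'\tw{j\ep}$. By \eqref{homk}, it is $k'\tw{(j+1)\ep}$. By induction and $\tau^d=[2]$, we get $\Phi(k(j))\simeq k'(j)$ for all $j$. Now apply Proposition \ref{criterion}.
\end{proof}

\subsection{Hypersurfaces of degree at least four}
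Here we use that $k$ is rigid: by \eqref{homk}, we have $\Hom(k,k[1])=0$ for $d\geq4$.

\begin{proof}[Proof of Theorem \ref{standard} for $d\geq4$]
Among all Gepner equivalences between hypersurfaces of the given degree and dimension, choose $\Phi:\D_X\iso\D_{X'}$ for which $e:=e(\Phi(k))$ is largest. Since twists are Gepner equivalences, Lemma \ref{reduction} shows that it suffices to prove $e=0$.

Suppose that $e>0$, and put $E:=\Phi(k)$. Since $\Hom(E,E[1])=0$, Lemma \ref{rigid} gives $e\geq2$. Put $\rho:=\Phi^{-1}\tau\Phi$ and $F:=\Psi_\Phi(k)=\rho(k)(-1)$. By \eqref{commutator}, Proposition \ref{bounds} applies to $F$. By the choice of $\Phi$, we have $e(F)\leq e$. The linear forms on $V'$ span an $e$-dimensional subspace
\[Y\subset\Hom(E,E(1))\simeq\Hom(k,\rho(k))=\ov F_{(1,0)}.\]
For $d\geq5$, this contradicts Proposition \ref{bounds}(2).

Let $d=4$, so that $p=q=1/2$. Since $\dim\ov F_{(1,0)}\geq e(F)$, Proposition \ref{bounds}(4) shows that $\rho(k)$ is a twist of $k$. It has phase $1/2$ and receives a non-zero morphism from $k$, so $\rho(k)\simeq k\tw\ep$. Next, $G:=\rho^2(k)\tw{-2\ep}$ is stable of phase zero with $Z(G)=1$, and
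\[\ov G_\ep\simeq\Hom(k\tw\ep,\rho^2(k))\simeq\Hom(\rho(k),\rho(k\tw\ep))\]
has dimension $N\geq e(G)$. The same argument gives $\rho^2(k)\simeq k\tw{2\ep}$.

We may therefore identify both $\Hom(E,E(1))$ and $\Hom(E(1),E(2))$ with $V$, and $\Hom(E,E(2))$ with $\bigwedge^2V$, so that composition is the exterior product. The functor $\tau$ induces an isomorphism $g:V\iso V$ from the first of these spaces to the second. If two linear forms act on $E$ as $u,v\in Y$, then their product acts as $g(u)\wedge v$. Hence
\begin{equation}\label{symmetric}
g(u)\wedge v=g(v)\wedge u\qquad(u,v\in Y).
\end{equation}
Multiplying by $u$, we see that $g(u)$ lies in the span of $u$ and $v$ whenever these are independent. If $e\geq3$, it follows that $g|_Y$ is a scalar. This scalar is zero by \eqref{symmetric}, which is absurd.

So $e=2$ and $g(Y)=Y$. Then \eqref{symmetric} is a non-degenerate symmetric form on $Y$ with values in the line $\bigwedge^2Y$. Choosing an isotropic basis, we find coordinates $y_1,\dots,y_N$ on $V'$ such that
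\[y_1^2,\ y_2^2,\ y_3,\dots,y_N\in\Ann(E).\]
Every cubic form now lies in $\m'\cdot\Ann(E)$. This applies to $\partial W'/\partial y_3$, which contradicts Lemma \ref{rigid}(1).
\end{proof}

\subsection{Cubic hypersurfaces}
In this subsection $d=3$ and $N\geq4$. The residue field is no longer rigid, and we argue with the whole group $\Aut(\D_X,\sigma_X)$ instead.

The group $\Gamma$ is infinite cyclic with generator $\ep$, and we identify it with $\ZZ$. Then $\xi_v$ has degree $1$, linear forms have degree $2$, and $\delta$ has degree $3$. Thus $\tau=\tw2$ and $[1]=\tw3$. In \eqref{HH}, the space $J_a$ has degree $2a$ and the remaining summand has degree $N$. The next lemma uses the identification of linear forms with natural transformations $\id\to\tau$, as in \cite{HR}, \cite{Pir}.

\begin{lem}\label{commute}
A Gepner equivalence $\Phi$ with $\Phi\tau\simeq\tau\Phi$ is standard.
\end{lem}
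\begin{proof}
By \eqref{HH}, we have $\Hom(\id,\tau)=V^*$, and likewise for $X'$. Conjugation by $\Phi$ gives an isomorphism between these spaces that is compatible with their actions on objects. Hence $e(\Phi(E))=e(E)$ for all $E$, and Lemma \ref{reduction} applies.
\end{proof}

Every equivalence of Fourier--Mukai type commutes with the shift $\tw3$ and the Serre functor $\tw N$. If $3\nmid N$, it therefore commutes with $\tau$, and Theorem \ref{standard} follows. For the rest of this subsection, we assume that $3\mid N$ and $N\geq6$.

\begin{prop}\label{finite}
The group $\Aut(\D_X,\sigma_X)$ is finite.
\end{prop}
\begin{proof}
Let $K$ be the minimal kernel of an element of this group. Proposition \ref{bounds}(1) applies to the objects $F_j$ in \eqref{Fj}. So the graded free module underlying $K$ belongs to a finite list. For a fixed graded free module, the differentials making it a kernel form an affine scheme of finite type. The algebraic group of graded automorphisms of the module acts on this scheme. The tangent space at $K$ modulo the tangent space of the orbit is
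\[\Hom(K,K[1])\simeq\Hom^3(\id,\id),\]
which vanishes by \eqref{HH}. Thus the orbit of $K$ is open. A noetherian scheme has only finitely many open orbits.
\end{proof}

Let $\mathbb H$ be the following representation of the group of autoequivalences of Fourier--Mukai type. If $N\geq9$, it is $\Hom^6(\id,\id)=J_3$, with the action by conjugation. If $N=6$, it is the Mukai lattice of $\D_X$. Let $G_0\subset\Aut(\D_X,\sigma_X)$ be the subgroup acting trivially on $\mathbb H$. It is finite and normalized by $\tau$.

\begin{lem}\label{G0}
\begin{itemize}
\item[(1)] For any Gepner equivalence $\Phi:\D_X\iso\D_{X'}$, we have $\Psi_\Phi\in G_0$.
\item[(2)] The only standard element of $G_0$ is the identity.
\end{itemize}
\end{lem}
\begin{proof}
(1) If $N\geq9$, then $\tau$ acts trivially on $J_3$ and on $J'_3$. So both $\tau$ and $\Phi^{-1}\tau\Phi$ act trivially on $\mathbb H$.

Let $N=6$. By \cite[Section 3]{Huy17}, equivalences of Fourier--Mukai type induce isometries of Mukai lattices. Moreover, $\tau$ acts as a rotation of order three on a sublattice $A_2$ and as the identity on $A_2^\perp$. By Lemma \ref{kstable}(3), we can write $Z=(\Omega,-)$ with $\Omega$ in the complexified algebraic part of $\mathbb H$. Then $\Omega$ is an eigenvector of both $\tau$ and $\Phi^{-1}\tau\Phi$, for the same primitive cube root of unity. Hence these two isometries agree on the span of $\Omega$ and its complex conjugate, and both are the identity on its orthogonal complement.

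(2) Let $f_*\circ\tw\gamma\in G_0$. The phase of $k$ shows that $\gamma=0$. The map $f\in\mathrm{GL}(V)$ has finite order, and it acts trivially on $J_3$. For $N=6$, the latter follows from
\[J_3\simeq\Hom\bigl(H^{3,1}(X),H^{2,2}_{\mathrm{prim}}(X)\bigr).\]
Thus $S_3$ is the sum of the invariant subspace $S_3^f$ and the tangent space of the orbit $\mathrm{GL}(V)\cdot W$. So $\mathrm{GL}(V)\times S_3^f\to S_3$ is dominant, and a general cubic form is fixed by a conjugate of $f$. A general cubic hypersurface of dimension at least two has no non-trivial linear automorphism \cite{MM}. Hence $f$ is a scalar and $f_*\simeq\id$.
\end{proof}

\begin{lem}\label{conjugate}
For every $\Psi\in G_0$, we have
\[\dim\Hom(\id,\tau\Psi)=N,\qquad\dim\Hom(\id,\tau^2\Psi)=\binom N2.\]
\end{lem}
\begin{proof}
By Lemmas \ref{commute} and \ref{G0}(2), the identity is the only element of $G_0$ commuting with $\tau$. The same holds for $\tau^2$, because $\tau^3=[2]$ is central. So for $a=1,2$, the map
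\[G_0\to\tau^aG_0,\qquad\Theta\mapsto\Theta^{-1}\tau^a\Theta\]
is injective. By Proposition \ref{finite}, it is bijective. Hence $\tau^a\Psi$ is conjugate to $\tau^a$, and $\Hom(\id,\tau^a\Psi)\simeq J_a$ by \eqref{HH}. Finally, $\dim J_1=N$ and $\dim J_2=\binom{N+1}2-N$.
\end{proof}

\begin{prop}\label{trivial}
The group $G_0$ is trivial.
\end{prop}
\begin{proof}
Suppose that $\id\neq\Psi\in G_0$. Let $K$ be its minimal kernel, and let $M$ be the restriction of $K^\flat$ to the diagonal of $V\oplus V$. It is a minimal complex of graded free $S$-modules, with differential of degree $3$. By \eqref{adj} and Lemma \ref{conjugate},
\[\dim H^2(M)=N,\qquad\dim H^4(M)=\binom N2.\]
By \eqref{Fj}, we have $\ov M=\ov{F_0}\oplus\ov{F_1}\oplus\ov{F_2}$, and Proposition \ref{bounds} applies to each $F_j$. Thus $M$ vanishes in negative degrees, $M_0=\ov M_0$, and
\begin{equation}\label{M1}
\dim M_1=\dim\ov M_1\leq3N.
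\end{equation}
In particular, the space $Y\subset M_2$ of cocycles has dimension $N$.

We claim that $Y\to\ov M_2$ is injective. The space $\ov M_0$ has a basis $u_j\in\ov{F_j}$ indexed by those $j\in\ZZ/3\ZZ$ with $F_j\simeq k$. By Proposition \ref{criterion} and Lemma \ref{G0}(2), at least one index is missing. So if $u=\sum c_ju_j\neq0$, there is an index $j$ with $c_j\neq0$ and $c_{j+1}=0$. For $0\neq v\in V$, the component of $(\xi_v+\xi'_v)u$ in $\ov{F_j}$ is then $c_j\xi'_vu_j\neq0$. Hence $\xi_v+\xi'_v$ is injective on $\ov M_0$. An element of the kernel of $Y\to\ov M_2$ lies in $V^*\otimes\ov M_0$, so it is a linear map $y:V\to\ov M_0$. The cocycle condition says that $(\xi_v+\xi'_v)y(v)=0$ for all $v$. So $y=0$, as claimed.

A basis of $Y$ is therefore part of an $S$-basis of $M$, and $V^*\cdot Y\subset M_4$ is a space of cocycles of dimension $N^2$. The coboundaries in $M_4$ come from $M_1$. By \eqref{M1},
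\[N^2\leq\binom N2+3N.\]
This means that $N\leq5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard} for $d=3$]
The case $3\nmid N$ was settled above. If $3\mid N$, then $\Psi_\Phi\simeq\id$ by Lemma \ref{G0}(1) and Proposition \ref{trivial}. So $\Phi$ commutes with $\tau$, and it is standard by Lemma \ref{commute}.
\end{proof}

\subsection{The stabilizers}
We return to arbitrary $d\geq3$. Theorem \ref{main2} follows from Theorem \ref{standard}, since standard equivalences are Gepner equivalences.

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, the homomorphism $(f,\gamma)\mapsto f_*\circ\tw\gamma$ maps $\Lin(X)\times\Gamma$ onto the group of Gepner autoequivalences of $\D_X$. Suppose that $f_*\circ\tw\gamma$ is isomorphic to the identity, even just as an exact functor. Applying it to $k$, we get $\gamma=0$. The action on $\Hom(k,k\tw\ep)=V$ then shows that $f$ is a scalar. So the homomorphism is bijective, whether we consider autoequivalences up to isomorphism of kernels or of exact functors.

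The autoequivalence $f_*\circ\tw\gamma$ fixes $\sigma_X$ if and only if $|\gamma|=0$. The elements of weight zero form the trivial group if $d$ is odd. If $d$ is even, they form the group of order two generated by $(d/2,-1)$.
\end{proof}

The theorem also gives information on the other points of the stability manifold, in the same way as Theorem \ref{Ouchi} does in \cite{Ouc}.

\begin{cor}
Let $\Phi$ be an autoequivalence of $\D_X$ of Fourier--Mukai type that acts trivially on the numerical Grothendieck group. If $\Phi$ fixes a numerical stability condition in the connected component of $\sigma_X$, then $\Phi\simeq f_*$ for some $f\in\Lin(X)$.
\end{cor}
\begin{proof}
The action of $\Phi$ preserves central charges. By \cite[Lemma 6.4]{Bri}, its fixed locus is open and closed, so it contains $\sigma_X$. Thus $\Phi\simeq f_*\circ\tw\gamma$ with $|\gamma|=0$. Put $\zeta=e^{\sqrt{-1}\pi q}$. The numerical invariant $\sum_{a=0}^{d-1}\zeta^{-2a}\chi(k,E(a))$ equals $(1-\zeta^2)^N\neq0$ for $E=k$. For even $d$, it changes sign under $\tau^{d/2}[-1]$. Hence $\gamma=0$.
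\end{proof}

\section{Examples}
We close with two Calabi--Yau categories of dimension three and with the excluded case.

\begin{eg}
Let $X$ be a smooth quintic threefold. Then $\D_X\simeq D^b(X)$, all autoequivalences are of Fourier--Mukai type, and $\tau$ is the composition of $-\otimes\OO_X(1)$ with the spherical twist along $\OO_X$. We have $\Aut(D^b(X),\sigma_X)\simeq\Aut(X)$. Modulo shifts, the stabilizer of the Gepner point is $\Aut(X)\times\ZZ/5\ZZ$. For a general quintic it is exactly $\ZZ/5\ZZ$, the orbifold group of the Gepner point in the stringy K\"ahler moduli space (cf.\ \cite{Tod}).
\end{eg}

\begin{eg}
Let $X$ be a smooth cubic sevenfold. Its Kuznetsov component is a Calabi--Yau category of dimension three, and $\Aut(\D_X,\sigma_X)\simeq\Aut(X)$. This group is trivial for general $X$, and it is $(\ZZ/3\ZZ)^8\rtimes\mathfrak S_9$ for the Fermat cubic.
\end{eg}

\begin{eg}\label{elliptic}
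Let $X$ be a smooth plane cubic, so that $\D_X\simeq D^b(X)$. Translations and tensor products with line bundles of degree zero fix every numerical stability condition, since these form a single $\widetilde{\mathrm{GL}}{}^+_2(\RR)$-orbit \cite{Bri}. Hence $\Aut(\D_X,\sigma_X)$ is infinite and contains autoequivalences that are not induced by any automorphism of $X$. Theorems \ref{main1} and \ref{main2} therefore fail for $(d,N)=(3,3)$.
\end{eg}

\end{document}
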